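\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\sym}{{\mathrm{s}}}
\newcommand{\mminus}{\mathbin{\dot{-}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\definition}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{All the semi-tropical module structures on an Isbell completion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Willerton proved that the Isbell completion, or directed tight span, of a
generalized metric space is complete and cocomplete, and hence is a
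semi-tropical module in two ways. For bounded spaces we find all the complete
generalized metrics, and all the module structures, which induce the same
classical metric: each is obtained by reversing a direct factor. For a bounded
classical metric space the two known structures are the only ones, unless the
space is a subset of a line. For a finite directed space there are $2^k$, where
$k$ counts the components of an explicit graph. The underlying rigidity theorem
applies to all semi-tropical modules with finite distances, and is stable with an
error of optimal order. We also characterize the bounded classical metric spaces
which underlie Isbell completions.
\end{abstract}

\tableofcontents

\section*{Introduction}
The Isbell completion is a directed version of the tight span, and
Willerton~\cite{Willerton} showed that its categorical completeness gives it two
semi-tropical module structures. Our aim is to turn this existence theorem into a
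classification. We ask how much of the algebra survives when the directions of
the distances are forgotten, and find that nearly all of it does. Below we
describe the classification, the rigidity theorem behind it, and a converse to
the completeness theorem. The little category theory that is needed is recalled
in Section~\ref{Sec:Background}.

\subsection*{Module structures on the Isbell completion}
A generalized metric $q$ is allowed to be asymmetric~\cite{Lawvere}. The main
theorem of~\cite{Willerton} says that the Isbell completion $I(X)$ of a
generalized metric space $X$ has all weighted limits and colimits, and that the
embedding $X\to I(X)$ preserves those which exist in $X$. The colimits make
$I(X)$ a module over the semi-tropical semi-ring $([0,\infty],\min,+)$, with
operations $\oplus$ and $\odot$. The limits give a second structure, with
operations $\boxplus$ and $\boxdot$. For finite $X$ with finite distances, $I(X)$
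is the directed tight span of Hirai and Koichi~\cite{HiraiKoichi}.

The completeness theorem is known over any quantaloid~\cite{ShenZhang} and fails
for ordinary categories~\cite{AveryLeinster}. Completeness is equivalent to
injectivity and to Isbell convexity~\cite{KKO,Fujii}, and the resulting lattice
operations are studied in~\cite{AgyingiGaba}. These results all concern one fixed
directed metric. Gaba and K\"unzi~\cite{GabaKunzi} consider directed metrics with
a prescribed symmetrization, but we know of no earlier classification of the
complete ones.

What the two module structures have in common is the symmetrization
$d(x,y)=\max(q(x,y),q(y,x))$. Call a module structure \emph{compatible} with $d$
if, for all $r\in[0,\infty)$,
\begin{equation}\label{Eq:Compatible}
 d(x,y)\le r\quad\Longleftrightarrow\quad
 (r\odot x)\oplus y=y\ \text{ and }\ (r\odot y)\oplus x=x.
\end{equation}
This is the tropical form of Thompson's metric on a cone, and both of Willerton's
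structures satisfy it. There can be others. The Isbell completion of two points
at positive finite distances from each other is a rectangle, and we may use one
structure horizontally and the other vertically, as in Figure~\ref{Fig:Four}.
Theorem~\ref{Thm:Classification} says that nothing else can happen.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.2,>=stealth]
\draw[fill=green!25,thin] (0,0) rectangle (3,2);
\draw[very thick,->] (1.5,1)--(2.5,2)--(3,2);
\draw[very thick,->] (1.5,1)--(0.5,0)--(0,0);
\draw[very thick,dashed,->] (1.5,1)--(2.5,0)--(3,0);
\draw[very thick,dashed,->] (1.5,1)--(0.5,2)--(0,2);
\fill[blue] (1.5,1) circle (0.05);
\node at (1.75,1) {$p$};
\node[right] at (3,2) {$\tau\odot p$};
\node[left] at (0,0) {$\tau\boxdot p$};
\end{tikzpicture}
\end{center}
\caption{The orbits of a point under the four compatible actions on the Isbell
completion of two points. The solid ones are those of~\cite{Willerton}.}
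\label{Fig:Four}
\end{figure}

\begin{introthm}
If $X$ is bounded then the following are in bijection with one another.
\begin{enumerate}
\item Product decompositions $I(X)=A\times B$.
\item Complete and cocomplete generalized metrics on $I(X)$ with
symmetrization~$d$.
\item Semi-tropical module structures on $I(X)$ compatible with $d$.
\item Lattice structures on $I(X)$ whose two operations are short for $d$.
\end{enumerate}
The module structure belonging to $A\times B$ is $(\oplus,\odot)$ on $A$ and
$(\boxplus,\boxdot)$ on $B$.
\end{introthm}

If $X$ is unbounded then $I(X)$ has points infinitely far apart. The same
description of the metrics then holds on each class of points at finite distance
(Theorem~\ref{Thm:Unbounded}), but it need not hold globally. In the two cases of
most interest the structures can be counted (Theorems~\ref{Thm:Finite}
and~\ref{Thm:Classical}).

\begin{introthm}
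The directed tight span of a finite space has exactly $2^k$ compatible module
structures, where $k$ is the number of components of the graph of extreme pairs.
The Isbell completion of a bounded classical metric space with more than one
point has exactly four if the space embeds isometrically in $\R$, and exactly two
otherwise.
\end{introthm}

\subsection*{Isometries of semi-tropical modules}
The classification comes from a theorem of Mazur--Ulam type which does not need
categorical completeness (Theorem~\ref{Thm:Splitting} and its corollaries).

\begin{introthm}
Let $\phi\colon M\to N$ be a surjection between semi-tropical modules with
compatible classical metrics.
\begin{enumerate}
\item If $\phi$ is an isometry and $M$ is Cauchy complete then there are
decompositions $M=A\times B$ and $N=A\times B^\op$ in which $\phi$ is the
identity.
\item If $\phi$ is an isometry and preserves zero then it is an isomorphism of
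modules.
\item If $\phi$ preserves zero and changes distances by at most $\epsilon\le D$,
where $D$ bounds both diameters, then it preserves linear combinations to within
$C\sqrt{\epsilon D}$. Here $C$ is an absolute constant, and the order
$\sqrt{\epsilon D}$ is optimal.
\end{enumerate}
\end{introthm}

Two earlier theorems have the shape of the first part.
Walsh~\cite[Theorem~1.5]{Walsh} showed that a Thompson isometry of
finite-dimensional convex cones is the direct sum of a gauge-preserving and a
gauge-reversing map. In order theory, lattices with the same intervals or convex
sublattices differ by reversing a direct factor; see Kolibiar~\cite{Kolibiar} and
Slav\'ik~\cite{Slavik}. The latter suggested our strategy. The metric input is a
quantitative version of an argument of Miesch~\cite{Miesch} on intersections of
externally hyperconvex sets.

\subsection*{Recognizing an Isbell completion}
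Since the classical metric so nearly determines the directed one, it should be
possible to tell from the classical metric alone whether a space is an Isbell
completion. Theorems~\ref{Thm:Automatic} and~\ref{Thm:Poles} do this. They are
non-linear relatives of Nachbin's theorem~\cite{Nachbin} on injective Banach
spaces whose unit ball has an extreme point.

\begin{introthm}
A semi-tropical module with a bounded compatible metric is complete and
cocomplete if and only if that metric is hyperconvex. A bounded classical metric
space underlies an Isbell completion if and only if it is hyperconvex and has a
pair of poles.
\end{introthm}

Poles are defined in Section~\ref{Sec:Recognizing}. There we also see that
passing to the directed tight span is unavoidable: the classical tight span of a
finite metric space has a compatible module structure only when it is an
interval.

\section{Generalized metrics and modules, briefly}\label{Sec:Background}
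Here we fix notation and recall what we need from~\cite{Willerton}. We then show
that modules and lattices both give generalized metrics with a certain
interpolation property.

\subsection{Completeness and interpolation}
A \definition{generalized metric} on a non-empty set $X$ is a function
$q\colon X\times X\to[0,\infty]$ with $q(x,x)=0$ and $q(x,z)\le q(x,y)+q(y,z)$.
Its \definition{opposite} is $q^\op(x,y):=q(y,x)$ and its
\definition{symmetrization} is $q^\sym:=\max(q,q^\op)$. We write $x\preceq y$ if
$q(x,y)=0$, and call $X$ \definition{skeletal} if $\preceq$ is antisymmetric. A
\definition{classical} metric is symmetric, skeletal and finite-valued. Products
carry the maximum metric, and a \definition{short} map is one which does not
increase distances. Balls $B(x,r)$ are closed; balls and Cauchy sequences refer
to the symmetrization. The truncated difference is defined by $a\mminus b\le c$
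if and only if $a\le b+c$, for $a,b,c\in[0,\infty]$.

A \definition{colimit} of a family $(a_i,r_i)$ in $X\times[0,\infty]$ is a point
$c$ with
\[ q(c,y)=\sup_i\bigl(q(a_i,y)\mminus r_i\bigr)\qquad\text{for all }y\in X, \]
and a \definition{limit} is a colimit for $q^\op$. Every weighted colimit has
this form. The space is \definition{(finitely) cocomplete} if all (finite)
families have colimits, and \definition{(finitely) complete} if they have limits.
In a skeletal finitely cocomplete space, let $r\odot x\oplus s\odot y$ be the
colimit of $(x,r),(y,s)$. This is a semi-tropical module structure, whose zero is
the \definition{initial point} $\zero$, the colimit of the empty
family~\cite{Willerton}. The limit of the empty family is the
\definition{terminal point}~$\one$.

The Isbell completion $I(X)$ is skeletal, complete and cocomplete, and $X$ maps
isometrically into it~\cite{Willerton}. Its metric satisfies
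\begin{equation}\label{Eq:Dense}
 q(P,Q)=\sup_{x\in X}\bigl(q(x,Q)\mminus q(x,P)\bigr)
       =\sup_{y\in X}\bigl(q(P,y)\mminus q(Q,y)\bigr).
\end{equation}
Applying the second formula to the term $q(x,Q)$ in the first gives
\begin{equation}\label{Eq:Extend}
 q(P,Q)=\sup_{x,y\in X}\Bigl(q(x,y)\mminus\bigl(q(x,P)+q(Q,y)\bigr)\Bigr).
\end{equation}
In particular $I(X)$ is bounded if $X$ is.

Call $q$ \definition{interpolating} if, for any two finite families $(a_i,r_i)$
and $(b_j,s_j)$ with $q(a_i,b_j)\le r_i+s_j$ for all $i,j$, there is a point $z$
with
\begin{equation}\label{Eq:Box}
 q(a_i,z)\le r_i\quad\text{and}\quad q(z,b_j)\le s_j\qquad\text{for all }i,j.
\end{equation}
Infinite radii impose no condition and may be discarded. If distances are finite
we may also assume both families non-empty, by adding points with large radii.
Call $q$ \definition{Isbell convex} if the same holds for arbitrary families.
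Both properties pass to opposites, products and retracts. A symmetric metric $d$
is \definition{hyperconvex} if every family of balls $B(x_i,r_i)$ with
$d(x_i,x_j)\le r_i+r_j$ has a common point. Such a metric is Cauchy complete, as
is seen by taking $r_n=\sup_{m\ge n}d(x_n,x_m)$. The next lemma is
known~\cite{KKO,Fujii}.

\begin{lemma}\label{Lem:Convex}
A finitely cocomplete or finitely complete space is interpolating. Completeness,
cocompleteness and Isbell convexity are equivalent. A space with these properties
has hyperconvex symmetrization and, if skeletal, is its own Isbell completion.
\end{lemma}
\begin{proof}
A colimit of $(a_i,r_i)$ satisfies~\eqref{Eq:Box}, as does a limit of
$(b_j,s_j)$. Conversely, suppose $X$ is Isbell convex. Given $(a_i,r_i)$, put
$s_y:=\sup_i(q(a_i,y)\mminus r_i)$ and interpolate between $(a_i,r_i)$ and
$(y,s_y)_{y\in X}$. The resulting $z$ has $q(z,y)\le s_y$, and the triangle
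inequality gives equality, so $z$ is a colimit. Limits are dual. Hyperconvexity
is the case of two equal families. For $P\in I(X)$, interpolating between
$(x,q(x,P))_{x\in X}$ and $(y,q(P,y))_{y\in X}$ gives $z\in X$, and
$q^\sym(z,P)=0$ by~\eqref{Eq:Dense}.
\end{proof}

\subsection{Compatible modules and short lattices}
Let $d$ be a symmetric skeletal generalized metric. A semi-tropical module
structure is \definition{compatible} with $d$ if it
satisfies~\eqref{Eq:Compatible}.

\begin{prop}\label{Prop:Modules}
Taking colimits gives a bijection from the finitely cocomplete generalized
metrics with symmetrization $d$ to the module structures compatible with $d$.
\end{prop}
\begin{proof}
If $q$ is finitely cocomplete then $(r\odot x)\oplus y=y$ exactly when
$q(x,y)\le r$. So its module structure is compatible with $q^\sym$ and determines
$q$.

Conversely, take a compatible structure. As $\min(r,0)=0$ we have
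$(r\odot x)\oplus x=x$. Thus $\oplus$ is the join of a partial order $\le$, and
$r\odot x\le x$. Put $q(x,y):=d(x\oplus y,y)$. By~\eqref{Eq:Compatible},
\[ q(x,y)\le r\iff r\odot(x\oplus y)\le y\iff r\odot x\le y. \]
This gives the triangle inequality and $q^\sym=d$. It also shows that the zero is
initial, and that $q(r\odot x\oplus s\odot x',y)\le t$ exactly when
$q(x,y)\le r+t$ and $q(x',y)\le s+t$. So finite linear combinations are colimits.
\end{proof}

\begin{prop}\label{Prop:Lattices}
Let $(M,d)$ be a hyperconvex classical metric space with a lattice structure for
which $\vee,\wedge\colon M\times M\to M$ are short. Then $q(x,y):=d(x\vee y,y)$
is an interpolating generalized metric, $q^\sym=d$, and $\preceq$ is the lattice
order.
\end{prop}
\begin{proof}
The short maps $x\wedge{-}$ and ${-}\vee y$ show that $q(x,y)=d(x,x\wedge y)$. If
$y'\le y$ then $q(x,y)=d(x\vee y,y'\vee y)\le d(x,y')$. Hence $q(x,y)$ is the
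distance from $x$ to $\{y':y'\le y\}$, and dually it is the distance from
$\{x':x'\ge x\}$ to $y$. So $q\le d$, and $q$ is $1$-Lipschitz in each variable,
increasing in the first and decreasing in the second. Therefore
\[ q(x,z)\le d(x,x\wedge y)+q(x\wedge y,z)\le q(x,y)+q(y,z). \]
Writing $x=x\wedge(x\vee y)$ and $y=(x\vee y)\wedge y$ gives $d\le q^\sym$, so
$q^\sym=d$. Clearly $q(x,y)=0$ if and only if $x\le y$. Shortness also gives
\[ q(x\vee x',y)\le\max(q(x,y),q(x',y)),\qquad
   q(x,y\wedge y')\le\max(q(x,y),q(x,y')). \]
Now suppose $q(a_i,b_j)\le r_i+s_j$. Choose $z_{ij}$ in
$B(a_i,r_i)\cap B(a_i\wedge b_j,s_j)$. Then $q(a_i,z_{ij})\le r_i$ and
$q(z_{ij},b_j)\le s_j$, so $z=\bigvee_i\bigwedge_jz_{ij}$
satisfies~\eqref{Eq:Box}.
\end{proof}

\section{Intersections of boxes}\label{Sec:Boxes}
This section contains the metric part of the argument. We prove a Helly property
for two sets defined by a generalized metric and a third set about which much
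less is known. Throughout, $q$ is interpolating with finite distances and
$d=q^\sym$. For subsets, $d(E,K)$ is the infimum of the distances between their
points, and $N_r(E):=\{x:d(x,E)\le r\}$.

\subsection{Definitions}
A \definition{box} is a non-empty set consisting of all solutions $z$ of a finite
system~\eqref{Eq:Box}. Examples are $\up x:=\{z:x\preceq z\}$ and
$\dn x:=\{z:z\preceq x\}$. A non-empty set $K$ is \definition{$\epsilon$-Helly}
if, whenever
\[ d(x,K)\le r,\qquad d(y,K)\le s,\qquad d(x,y)\le r+s, \]
there is $z\in K$ with $d(z,x)\le r+\epsilon$ and $d(z,y)\le s+\epsilon$.

\begin{lemma}\label{Lem:Box}
The box $E$ defined by~\eqref{Eq:Box} is $0$-Helly, and $d(x,E)$ is attained and
equals the largest of the numbers $0$, $q(a_i,x)-r_i$ and $q(x,b_j)-s_j$.
\end{lemma}
\begin{proof}
Let $F(x)$ be that largest number. As $F$ is $1$-Lipschitz and vanishes on $E$,
we have $F(x)\le d(x,E)$. Suppose $F(x)\le r$, $F(y)\le s$ and $d(x,y)\le r+s$,
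and add $(x,r)$ and $(y,s)$ to both families. The inequalities needed for
interpolation hold between old members because $E$ is non-empty, and in the other
cases by assumption. We obtain a point of $E\cap B(x,r)\cap B(y,s)$. Taking $y=x$
and $r=s=F(x)$ gives the formula for $d(x,E)$.
\end{proof}

In particular $d(z,\up x)=q(x,z)$ and $d(z,\dn y)=q(z,y)$. Also $N_r(E)$ is a box
with $d(x,N_r(E))=d(x,E)\mminus r$, and for boxes which meet we have
\begin{equation}\label{Eq:Max}
 d(x,E_1\cap E_2)=\max\bigl(d(x,E_1),d(x,E_2)\bigr).
\end{equation}

\subsection{The Helly property}
The next two lemmas follow Miesch's proof~\cite{Miesch} that three pairwise
intersecting externally hyperconvex sets have a common point, but keep track of
errors. Fix $\epsilon\ge0$ and $\delta>0$. If $\epsilon>0$, assume that $d\le D$,
that $\delta\ge\epsilon$ and that $\delta^2\ge\epsilon D$.

\begin{lemma}\label{Lem:Walk}
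Let $E$ be a box and $K$ an $\epsilon$-Helly set with $d(E,K)=0$. If
$d(x,E)\le r$ and $d(x,K)\le r$ then there is $y\in K$ with $d(y,E)\le3\delta$
and $d(y,x)\le r+\delta$.
\end{lemma}
\begin{proof}
Choose $y_0\in K$ with $d(y_0,E)\le\delta$ and put $R:=d(y_0,x)$. We construct
$y_n\in K$ with
\[ d(y_n,E)\le g_n:=\delta+n\epsilon,\qquad
   d(y_n,x)\le R_n:=\max(r+\delta,R-n\delta). \]
Suppose $y_n$ is given. We have $R_n-\delta\ge r$ and $g_n\ge\delta$, and $E$ is
$0$-Helly, so there is $e\in E$ with $d(e,y_n)\le g_n$ and
$d(e,x)\le R_n-\delta$. Then $d(e,K)\le g_n$ and $d(e,x)\le g_n+(R_n-2\delta)$.
So there is $y_{n+1}\in K$ with $d(y_{n+1},e)\le g_n+\epsilon=g_{n+1}$ and
\[ d(y_{n+1},x)\le\max(r,R_n-2\delta)+\epsilon\le R_{n+1}. \]
For $n=\lceil R/\delta\rceil$ we have $R_n=r+\delta$ and $n\epsilon\le2\delta$,
so $y=y_n$ will do.
\end{proof}

\begin{lemma}\label{Lem:Helly}
If $E_1$ and $E_2$ are boxes which meet and $K$ is $\epsilon$-Helly, then
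\[ d(E_1\cap E_2,K)\le\max\bigl(d(E_1,K),d(E_2,K)\bigr)+10\delta. \]
\end{lemma}
\begin{proof}
Let $g$ be the maximum on the right. Replacing each $E_i$ by $N_g(E_i)$ replaces
$E_1\cap E_2$ by $N_g(E_1\cap E_2)$, by~\eqref{Eq:Max}, so we may assume $g=0$.
Take $x\in E_1\cap E_2$ and put $r:=d(x,K)$. Lemma~\ref{Lem:Walk} gives $y\in K$
with $d(y,E_1)\le3\delta$ and $d(y,x)\le r+\delta$. Then
$d(y,E_2)\le r+\delta$, so a second application gives $z\in K$ with
$d(z,E_2)\le3\delta$ and $d(z,y)\le r+2\delta$. There is $m\in K$ within
$r/2+2\delta$ of both $y$ and $z$, and by~\eqref{Eq:Max}
\[ d(E_1\cap E_2,K)\le d(m,E_1\cap E_2)\le r/2+5\delta. \]
The infimum of $r$ over all choices of $x$ is $d(E_1\cap E_2,K)$, and the result
follows.
\end{proof}

\section{The splitting theorem}
We now compare two interpolating metrics with equal, or nearly equal,
symmetrizations. After proving the theorem we draw its consequences for
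isometries, and give examples to show that it is sharp.

\subsection{Statement and proof}
\begin{thm}\label{Thm:Splitting}
There is an absolute constant $C$ with the following property. Let $q$ and $q'$
be interpolating generalized metrics with finite distances on a set $X$, with
symmetrizations $d$ and $d'$. Suppose either that $d=d'$, and put $\eta:=0$, or
that $|d-d'|\le\epsilon$ and $d,d'\le D$, where $0<\epsilon\le D<\infty$, and put
$\eta:=C\sqrt{\epsilon D}$. Then there are generalized metrics $p_1$ and $p_2$ on
$X$ such that
\begin{gather}
 |q-\max(p_1,p_2)|\le\eta,\qquad |q'-\max(p_1,p_2^\op)|\le\eta,\label{Eq:Split}\\
 \inf_{z\in X}\max\bigl(p_1^\sym(z,x),p_2^\sym(z,y)\bigr)\le\eta
 \qquad\text{for all }x,y\in X.\label{Eq:Onto}
\end{gather}
\end{thm}
\begin{proof}
In the first case let $\epsilon:=0$ and let $\delta>0$ be arbitrary. In the
second let $\delta:=2\sqrt{\epsilon D}$. We write $a\lesssim b$ if
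$a\le b+c\delta$ for an absolute constant $c$, and $a\approx b$ if this holds in
both directions. Only a bounded number of such estimates will be combined. Note
that $d\approx d'$, and that the hypotheses are unchanged by exchanging $q$ and
$q'$ or by reversing either of them.

By Lemma~\ref{Lem:Box} a box for $q'$ is $0$-Helly for $d'$. Enlarging radii by
$\epsilon$ shows that it is $2\epsilon$-Helly for $d$. The same holds with the
metrics exchanged, so Lemma~\ref{Lem:Helly} gives the following.
\begin{itemize}
\item[(H)] If $E_1$ and $E_2$ are boxes for one metric which meet, and $K$ is a
box for the other, then $d(E_1\cap E_2,K)\lesssim\max(d(E_1,K),d(E_2,K))$.
\end{itemize}
Write $\up'x$ and $\dn'x$ for the sets defined by $q'$. Define the associative
product $(q*q')(x,y):=\inf_z\bigl(q(x,z)+q'(z,y)\bigr)$, and put
\[ p_1:=q*q',\qquad p_2:=q*q'^\op. \]
Then $p_1\le\min(q,q')$ and $p_2\le\min(q,q'^\op)$, and by Lemma~\ref{Lem:Box}
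\[ p_1(x,y)\approx d(\up x,\dn'y),\qquad p_2(x,y)\approx d(\up x,\up'y). \]

\emph{Step 1: $q\approx\max(p_1,p_2)$.} The set $\dn'y\cap\up'y$ consists of the
points at $d'$-distance $0$ from $y$. So by (H)
\[ q(x,y)=d(\up x,y)\approx d(\up x,\dn'y\cap\up'y)
   \lesssim\max\bigl(p_1(x,y),p_2(x,y)\bigr)\le q(x,y). \]

\emph{Step 2: $q*q'\approx q'*q$.} Fix $x$ and $y$, put $r:=p_1(x,y)$, and let
\[ L:=\{z:q(z,y)\le r\},\qquad L':=\{z:q'(z,y)\le r\}. \]
Some $z\in\up x$ has $q'(z,y)\lesssim r$, so $d(\up x,L')\approx0$. Also $\up x$
meets $\dn'x$, and $L'$ meets $\dn'x$ by interpolation. So (H) gives a point $m$
with
\[ q'(m,y)\le r,\qquad q'(m,x)=0,\qquad q(x,m)\approx0. \]
Since $d'(y,\up'm)\le r$, some $z\in\up'm$ has $q(z,y)\lesssim r$, and so
$d(\up'm,L)\approx0$. Also $\up'm$ meets $\dn x$ at $x$, and $L$ meets $\dn x$ by
interpolation. So (H) gives a point $w$ with
\[ q(w,y)\le r,\qquad q(w,x)=0,\qquad q'(m,w)\approx0. \]
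Now $\dn'w$ meets $\dn x$ at $w$. Moreover $d(\dn'w,\up x)\approx0$, as both sets
are close to $m$. Applying (H) to $\up x\cap\dn x$ gives
$q'(x,w)=d'(x,\dn'w)\approx0$. Hence
\[ (q'*q)(x,y)\le q'(x,w)+q(w,y)\lesssim r. \]
The reverse estimate follows by exchanging $q$ and $q'$.

\emph{Step 3: the triangle inequalities.} As $q*q=q$ and $q'*q'=q'$, Step~2 gives
$p_1*p_1=q*(q'*q)*q'\approx p_1$. Replacing $q'$ by $q'^\op$ gives
$p_2*p_2\approx p_2$. Thus $p_i(x,z)\lesssim p_i(x,y)+p_i(y,z)$. Further, Step~1
with the metrics exchanged gives
\[ q'\approx\max(q'*q,\,q'*q^\op)\approx\max(p_1,p_2^\op). \]

\emph{Step 4: the estimate~\eqref{Eq:Onto}.} Say that $z$ \emph{mixes} $(x,y)$ if
$p_1^\sym(z,x)\approx0$ and $p_2^\sym(z,y)\approx0$. Suppose first that
$t:=q(x,y)\approx0$. The box $\{z:q(x,z)\le t,\ q(z,y)\le t\}$ contains $x$ and
$y$, so it meets $\dn'x$ and $\dn'y$, which meet each other. By (H) it contains a
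point $z$ with $q'(z,x)\approx0$ and $q'(z,y)\approx0$. This $z$ mixes $(x,y)$,
because
\begin{align*}
 p_1(x,z)&\le q(x,z), & p_1(z,x)&\le q'(z,x),\\
 p_2(z,y)&\le q(z,y), & p_2(y,z)&\le q'(z,y).
\end{align*}
If instead $t:=q(y,x)\approx0$, argue in the same way with the box
$\{z:q(y,z)\le t,\ q(z,x)\le t\}$ and the sets $\up'x$ and $\up'y$.

For general $x$ and $y$, choose $u\in\up x\cap\up y$ and $v\in\dn x\cap\dn y$.
Let $a$ mix $(x,u)$ and let $b$ mix $(v,y)$. By Steps~1 and~3,
\[ q(b,a)\lesssim\max\bigl(p_1(v,x),p_2(y,u)\bigr)=0. \]
So some $z$ mixes $(a,b)$, and then it mixes $(x,y)$.

The functions $p_i$ do not depend on $\delta$, so if $d=d'$ we finish by letting
$\delta\to0$. Otherwise add $c\delta$ to each $p_i$ off the diagonal, where $c$
is the constant in the approximate triangle inequalities. This makes them
generalized metrics and preserves the other estimates.
\end{proof}

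\subsection{Consequences for isometries}
A \definition{splitting} of a skeletal space $X$ is a pair of generalized metrics
$(p_1,p_2)$ with $q=\max(p_1,p_2)$ such that the map $X\to A\times B$ is onto,
where $A$ and $B$ are the skeletal quotients of $(X,p_1)$ and $(X,p_2)$. We then
write $X=A\times B$ and $x=(x_A,x_B)$, and write $q_A$ and $q_B$ for the metrics
on the factors.

\begin{cor}\label{Cor:Exact}
Let $(X,q)$ be skeletal, interpolating and Cauchy complete, with finite
distances. Sending a splitting $A\times B$ to the metric of $A\times B^\op$ is a
bijection from the splittings of $X$ to the interpolating generalized metrics
with symmetrization $q^\sym$.
\end{cor}
\begin{proof}
The factors are retracts of $X$, so the metric $q'$ of $A\times B^\op$ is
interpolating. It has the same symmetrization as $q$. We have $q*q'\ge p_1$, and
equality is attained at $z=(x_A,u)$ with $u\succeq x_B,y_B$. Similarly
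$q*q'^\op=p_2$. So $q'$ determines the splitting.

Conversely, given $q'$, Theorem~\ref{Thm:Splitting} provides an isometry
$X\to A\times B$ with dense image which carries $q'$ to the metric of
$A\times B^\op$. The image is Cauchy complete, so it is everything.
\end{proof}

\begin{cor}\label{Cor:MazurUlam}
If the metrics in Theorem~\ref{Thm:Splitting} have a common initial point then
$|q-q'|\le4\eta$. If moreover $c$ and $c'$ are colimits of the same family for
$q$ and $q'$, then $d(c,c')\le8\eta$.
\end{cor}
\begin{proof}
By~\eqref{Eq:Split} we have $p_2(x,\zero)\le q'(\zero,x)+\eta=\eta$ and
$p_2(\zero,y)\le\eta$. So $p_2\le2\eta$, and~\eqref{Eq:Split} gives
$|q-q'|\le4\eta$. For the family $(a_i,r_i)$ we have $q'(a_i,c')\le r_i$, so
$q(c,c')\le4\eta$. Symmetrically $q'(c',c)\le4\eta$, so $q(c',c)\le8\eta$.
\end{proof}

For a surjection $\phi\colon M\to N$ of modules, give each module the generalized
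metric of Proposition~\ref{Prop:Modules} and let $q'$ be the pull-back of the
metric of $N$. This is interpolating because $\phi$ is onto. The two corollaries
then give the theorem on isometries in the introduction, apart from its
optimality, to which we now turn.

\subsection{Examples}
\subsubsection{The square root is needed}
Let $0<\epsilon\le D$ and put $w:=\sqrt{\epsilon D}$. Let $F$ be the set of
$1$-Lipschitz functions from the circle $\R/2w\mathbb Z$ to $[0,w]$. Give
$X:=F\times[0,D]$ the metric
\[ q\bigl((f,t),(g,u)\bigr):=\max\bigl(\sup(f\mminus g),\,t\mminus u\bigr). \]
Colimits exist and are computed pointwise, so $X$ is an Isbell completion, of
diameter $D$. Let $q'$ be the pull-back of $q$ along the bijection
\[ (f,t)\mapsto\bigl(f({-}+wt/D),\,t\bigr). \]
If $|t-u|\ge w$ then both symmetrized distances from $(f,t)$ to $(g,u)$ are
$|t-u|$. Otherwise they differ by at most $w|t-u|/D\le\epsilon$. Both metrics
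have initial point $(0,0)$.

Let $g$ be the distance from $0$ on the circle, and put $x:=(g({-}+w),0)$ and
$y:=(g,D)$. Then $q'(x,y)=0$ and $q(x,y)=w$. So the sum of $x$ and $y$ is $y$ for
$q'$, while for $q$ it is at distance $w$ from $y$. The proof of
Corollary~\ref{Cor:MazurUlam} used only~\eqref{Eq:Split}, so~\eqref{Eq:Split} is
impossible with $\eta<\frac14\sqrt{\epsilon D}$. Thus only the constant $C$ can
be improved, and we have not tried to optimize it.

\subsubsection{Infinite or integer distances}\label{Sec:Posets}
A complete lattice is a complete generalized metric space with distances $0$ and
$\infty$, and its symmetrization records only its cardinality. So distances must
be finite in Theorem~\ref{Thm:Splitting}. With distances $0$ and $1$ the same
lattice is complete as a category enriched over $\{0,1,2,\dots,\infty\}$, and
again only its cardinality is remembered. So the theorem does not extend to
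arbitrary bases of enrichment.

\section{The module structures on the Isbell completion}
In this section we apply the splitting theorem to $I(X)$, whose symmetrized
metric we write as $d$. We then count the splittings, first for finite spaces and
then for classical ones.

\subsection{The classification}
\begin{thm}\label{Thm:Classification}
Let $X$ be a bounded generalized metric space. Each splitting $I(X)=A\times B$
gives
\begin{enumerate}
\item a complete and cocomplete generalized metric with symmetrization $d$,
namely that of $A\times B^\op$;
\item a module structure compatible with $d$, namely $(\oplus,\odot)$ on $A$ and
$(\boxplus,\boxdot)$ on $B$;
\item a lattice structure with short operations, namely the order of
$A\times B^\op$.
\end{enumerate}
Every structure of any of these three kinds comes from exactly one splitting. The
splittings are the same as the product decompositions of the poset
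$(I(X),\preceq)$.
\end{thm}
\begin{proof}
By Lemma~\ref{Lem:Convex}, $I(X)$ is Isbell convex and Cauchy complete. So
Corollary~\ref{Cor:Exact} applies, and every $A\times B^\op$ is Isbell convex.
Thus, for generalized metrics with symmetrization $d$, being interpolating,
finitely cocomplete, cocomplete and complete are all equivalent, and such metrics
correspond to splittings. This deals with the first kind. The second follows from
Proposition~\ref{Prop:Modules}, as colimits in a product are computed
coordinatewise.

If $q'$ is complete and cocomplete then its order is a lattice, in which
$q'(x\vee y,z)=\max(q'(x,z),q'(y,z))$ and dually. So the operations are short and
$q'(x,y)=d(x\vee y,y)$. Proposition~\ref{Prop:Lattices} provides the inverse
construction.

Finally suppose the poset $I(X)$ is a product $A\times B$. The action $\odot$
preserves the down-sets $A\times\{\zero\}$ and $\{\zero\}\times B$ and
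distributes over joins, so it acts coordinatewise. Hence
$q(x,y)=\min\{r:r\odot x\preceq y\}$ is the maximum of two metrics on the
factors.
\end{proof}

The structures of~\cite{Willerton} are the cases in which $B$ or $A$ is a point.
For general $X$, call the classes of the relation $d(x,y)<\infty$ on $I(X)$ its
\definition{galaxies}.

\begin{thm}\label{Thm:Unbounded}
Let $X$ be any generalized metric space, and let $q'$ be the generalized metric
of a module structure on $I(X)$ compatible with $d$. Then each galaxy has a
unique splitting $A\times B$ for which $q'$ restricts to the metric of
$A\times B^\op$.
\end{thm}
\begin{proof}
For both $q$ and $q'$, the colimit of a non-empty finite family in a galaxy, with
finite radii, lies in that galaxy. So both restrictions are interpolating. A
galaxy is Cauchy complete by Lemma~\ref{Lem:Convex}, and
Corollary~\ref{Cor:Exact} applies.
\end{proof}

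By Section~\ref{Sec:Posets} these splittings need not come from a splitting of
all of $I(X)$.

\subsection{Finite spaces}
Let $X$ be bounded. A pair $(P,Q)$ in $I(X)$ is \definition{positive} if
$q(P,Q)>0$, and $(x,y)$ \definition{extends} $(P,Q)$ if
\[ q(x,y)=q(x,P)+q(P,Q)+q(Q,y). \]
By the triangle inequality, extension is a partial order on pairs. A maximal
positive pair is called \definition{extreme}. The \definition{graph of extreme
pairs} has an edge between $(x,y)$ and $(x',y')$ when $q(x,y')>0$ or $q(x',y)>0$.

If $X$ is finite then by~\eqref{Eq:Extend} every positive pair extends to a pair
in the image of $X$, and so to an extreme pair. The extreme pairs are then the
positive pairs which are maximal within that image, so the graph can be read off
from the distance matrix of $X$.

\begin{thm}\label{Thm:Finite}
Let $X$ be bounded. Suppose there are finitely many extreme pairs and every
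positive pair extends to one, as happens when $X$ is finite. If the graph of
extreme pairs has $k$ components then $I(X)$ has exactly $2^k$ compatible module
structures.
\end{thm}
\begin{proof}
We match splittings with unions of components. Given $I(X)=A\times B$, say that
an extreme pair $(x,y)$ has type $A$ if $q(x,y)=q_A(x_A,y_A)$, and similarly for
type $B$. A pair of type $A$ is extended by $((x_A,\zero),(y_A,\one))$, so it has
$x_B=\zero$ and $y_B=\one$. Likewise a pair of type $B$ has $x_A=\zero$ and
$y_A=\one$. It follows that each extreme pair has exactly one type, and that no
edge joins different types. So the pairs of type $A$ form a union $S$ of
components.

Let $e$ and $e'$ be the joins of the first entries of the pairs of types $A$ and
$B$ respectively. Then $e\preceq(\one,\zero)$ and $e'\preceq(\zero,\one)$. If
$(\one,e\oplus e')$ were positive, an extreme extension $(x,y)$ would have
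$q(x,e\oplus e')>0$, which is false. So $e=(\one,\zero)$ and $e'=(\zero,\one)$.
Then $p_1(P,Q)=q(P,Q\oplus e')$ and $p_2(P,Q)=q(P,Q\oplus e)$, so $S$ determines
the splitting.

Conversely, let $S_1$ be a union of components and $S_2$ its complement. Let
$J_i$ be the set of first entries of pairs in $S_i$, and put
\[ p_i(P,Q):=\sup_{x\in J_i}\bigl(q(x,Q)\mminus q(x,P)\bigr). \]
These are generalized metrics, and $q=\max(p_1,p_2)$ since positive pairs extend
to extreme ones. Given points $P_1$ and $P_2$, let $Z$ be the colimit of all the
$(x,q(x,P_i))$ with $x\in J_i$ and $i=1,2$. We claim that $q(x,Z)=q(x,P_i)$ for
$x\in J_i$. Certainly $q(x,Z)\le q(x,P_i)$, so assume $q(x,P_i)>0$. Extending
$(x,P_i)$ gives an extreme pair whose second entry $y$ satisfies
\[ q(x,y)=q(x,P_i)+q(P_i,y)>0. \]
That pair lies in $S_i$, and so $q(x',y)=0$ for all $x'\in J_{3-i}$. Hence
$q(Z,y)\le q(P_i,y)$, and $q(x,Z)\ge q(x,y)-q(Z,y)\ge q(x,P_i)$. This proves the
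claim, which says that $p_i^\sym(Z,P_i)=0$. So $(p_1,p_2)$ is a splitting. A pair
$(x,y)\in S_i$ has $p_i(x,y)=q(x,y)$, so the pairs of type $A$ are those of
$S_1$.
\end{proof}

Every $k$ occurs. Give $\{0,1\}^k$ the metric $\max_i(x_i\mminus y_i)$. Its
extreme pairs are the $k$ pairs consisting of a basis vector and its complement,
and there are no edges between them.

\subsection{Classical metric spaces}
\begin{thm}\label{Thm:Classical}
Let $X$ be a bounded classical metric space with more than one point. Then $I(X)$
has exactly four compatible module structures if $X$ embeds isometrically in
$\R$, and exactly two otherwise.
\end{thm}
\begin{proof}
Suppose $X\subset\R$. As $I(X)$ is Cauchy complete it contains the closure of
$X$, which is compact, with end points $a$ and $b$ say. By~\eqref{Eq:Extend}
every positive pair extends to a pair in this closure, and hence to $(a,b)$ or
$(b,a)$. These are the extreme pairs and no edge joins them, so
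Theorem~\ref{Thm:Finite} gives four structures.

There are always two trivial splittings. It remains to show that $X$ embeds in
$\R$ if $I(X)=A\times B$ and neither factor is a point. Put $e:=(\one,\zero)$ and
$e':=(\zero,\one)$. Fix distinct $u,v\in X$ and $0<\lambda<1$, and let
\[ F(x,y):=d(x,y)-(1-\lambda)\bigl(d(x,u)+d(v,y)\bigr). \]
For small $\theta>0$ choose $x,y\in X$ with $F(x,y)\ge F(u,v)>0$ and with
$F(x,y)$ within $\theta$ of the supremum of $F$ on $X\times X$. Then for all
$x',y'\in X$
\begin{equation}\label{Eq:NearExtreme}
 d(x',y')\le d(x,y)+(1-\lambda)\bigl(d(x',x)+d(y,y')\bigr)+\theta.
\end{equation}
Suppose that $q(x,y)$ is attained in the factor $A$. Put $P:=(x_A,\zero)$ and
$Q:=(y_A,\one)$, so that $P\preceq x$, $y\preceq Q$ and $q(P,Q)=d(x,y)>0$.
By~\eqref{Eq:Extend} there are $x',y'\in X$ with
\[ d(x',y')\ge q(x',P)+d(x,y)+q(Q,y')-\theta. \]
Since $q=d$ on $X$ we have $d(x',x)\le q(x',P)$ and $d(y,y')\le q(Q,y')$.
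So~\eqref{Eq:NearExtreme} gives $q(x',P)+q(Q,y')\le2\theta/\lambda$. Hence
\[ q(x,P)\le d(x,x')+q(x',P)\le\kappa:=4\theta/\lambda, \]
and similarly $q(Q,y)\le\kappa$. Thus $x_B$ is within $\kappa$ of $\zero$ and
$y_B$ is within $\kappa$ of $\one$.

By symmetry of $d$, the pair $(y,x)$ also satisfies~\eqref{Eq:NearExtreme}. If
$q(y,x)$ were attained in $A$ then $x_B$ would also be within $\kappa$ of $\one$,
which is impossible for small $\theta$. So it is attained in $B$, and the same
argument puts $y_A$ within $\kappa$ of $\zero$ and $x_A$ within $\kappa$ of
$\one$. Therefore $d(x,e)\le\kappa$ and $d(y,e')\le\kappa$. If instead $q(x,y)$
is attained in $B$, we get the same with $e$ and $e'$ exchanged.

Letting $\theta\to0$ gives $\max(F(e,e'),F(e',e))\ge d(u,v)$. Letting
$\lambda\to0$ then gives, possibly after exchanging $u$ and $v$,
\[ d(e,e')\ge d(e,u)+d(u,v)+d(v,e'). \]
So $|d(e,u)-d(e,v)|=d(u,v)$, and $d(e,{-})$ embeds $X$ in $\R$.
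\end{proof}

\section{The Isbell completion and hyperconvexity}\label{Sec:Recognizing}
Finally we characterize bounded Isbell completions by their classical metrics,
and apply this to the tight span.

\subsection{Completeness from the classical metric}
Let $(M,d)$ be a bounded hyperconvex classical metric space. A non-empty subset
$E$ is \definition{externally hyperconvex} if every family of balls $B(x_i,r_i)$
with $d(x_i,x_j)\le r_i+r_j$ and $d(x_i,E)\le r_i$ has a common point in $E$.
Such a set is closed and $0$-Helly, and distances to it are attained. The set
$N_r(E)$ is again externally hyperconvex: choose $e\in E$ in all the
$B(x_i,r_i+r)$, and intersect $B(e,r)$ with the $B(x_i,r_i)$. In particular balls
are externally hyperconvex. We use the following result.

\begin{thm}[{Miesch~\cite[Corollary~4.10]{Miesch}}]\label{Thm:Miesch}
In a bounded hyperconvex space, any family of pairwise intersecting externally
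hyperconvex subsets has non-empty, externally hyperconvex intersection.
\end{thm}

\begin{thm}\label{Thm:Automatic}
A bounded skeletal generalized metric space is complete and cocomplete if and
only if it is finitely cocomplete and its symmetrization is hyperconvex.
\end{thm}
\begin{proof}
Necessity is in Lemma~\ref{Lem:Convex}. For sufficiency, note first that each
$\up a$ is externally hyperconvex. Indeed, if $z$ lies in balls $B(x_i,r_i)$ with
$q(a,x_i)\le r_i$, then so does $z\oplus a$.

We must find a colimit for a non-empty family $(a_i,r_i)$. Replacing $a_i$ by
$r_i\odot a_i$, we may assume $r_i=0$. The sets $\up a_i$ meet pairwise, so
$E:=\bigcap_i\up a_i$ is externally hyperconvex by Theorem~\ref{Thm:Miesch}.
Adding a ball about $y$ to the family shows that $d(y,E)=\sup_iq(a_i,y)$. It
therefore suffices to show that $E=\up z$ for some $z$, for then
$q(z,y)=d(y,E)$.

For $z\in E$ put $\rho(z):=\sup_{b\in E}q(z,b)$, and suppose that
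$\rho:=\rho(z)>0$. For each $b\in E$, Lemma~\ref{Lem:Helly} with $\epsilon=0$
gives $d(\dn b\cap\dn z,E)=0$. Choose $b^*\in\dn b\cap\dn z$ with
$d(b^*,E)\le\rho/2$. For $b,c\in E$ we have
$q(b^*,c^*)\le q(z,c^*)\le3\rho/2$. So the balls $B(b^*,3\rho/4)$ have a common
point $z'\in E$, and $\rho(z')\le3\rho/4$. Hence $\rho$ has infimum $0$ on $E$.

As $d(z,z')\le\max(\rho(z),\rho(z'))$ on $E$, a minimizing sequence is Cauchy.
Its limit $z\in E$ has $\rho(z)=0$, so $E=\up z$. The space is thus cocomplete,
and it is complete by Lemma~\ref{Lem:Convex}.
\end{proof}

\subsection{Poles}
An ordered pair $(e_0,e_1)$ in $M$ is a \definition{pair of poles} if, for every
$x\in M$, there are externally hyperconvex sets $E_0\ni e_0$ and $E_1\ni e_1$
with $E_0\cap E_1=\{x\}$.

\begin{thm}\label{Thm:Poles}
Let $(M,d)$ be a bounded hyperconvex classical metric space. Sending $q$ to
$(\zero,\one)$ is a bijection from the complete generalized metrics with
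symmetrization $d$ to the pairs of poles of $M$.
\end{thm}
\begin{proof}
If $q$ is complete then $\up x$ and $\dn x$ are externally hyperconvex, by the
start of the previous proof and its dual. So $(\zero,\one)$ is a pair of poles.
It determines $q$ by Corollary~\ref{Cor:MazurUlam}.

Let $(e_0,e_1)$ be a pair of poles. By Theorem~\ref{Thm:Miesch} there is a
smallest externally hyperconvex set $L_x$ containing $e_0$ and $x$, and a
smallest one $U_x$ containing $e_1$ and $x$. We have $L_x\cap U_x=\{x\}$. Put
$q(x,y):=d(U_x,L_y)$. If $r>q(x,y)$ then $N_r(L_y)$ meets both $U_x$ and $L_x$,
so it contains $x$ by Theorem~\ref{Thm:Miesch}. This and the dual argument give
\[ q(x,y)=d(x,L_y)=d(U_x,y). \]
If $s=q(y,z)$ then $N_s(L_z)$ contains $e_0$ and $y$, and hence $L_y$. So
$q(x,z)\le q(x,y)+s$. Clearly $q\le d$. If $q^\sym(x,y)\le r$ then $B(x,r)$ meets
$L_y$ and $U_y$, so it contains $y$. Thus $q$ is a generalized metric with
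$q^\sym=d$, for which $e_0$ is initial and $e_1$ is terminal.

Suppose $q(a_i,b_j)\le r_i+s_j$ for arbitrary families. Consider the sets
$N_{r_i+\theta}(U_{a_i})$ and $N_{s_j+\theta}(L_{b_j})$ for all $\theta>0$. Those
of the first kind share $e_1$ and those of the second share $e_0$. Two of
different kinds meet because $d(U_{a_i},L_{b_j})\le r_i+s_j$ and $M$ is
hyperconvex. A common point satisfies~\eqref{Eq:Box}, so $q$ is Isbell convex.
\end{proof}

\subsection{The classical tight span}
The tight span $T(X)$ of a bounded classical metric space is bounded and
hyperconvex, and $d(p,c)=\sup_{a\in X}(d(a,c)-d(a,p))$ for all
$p,c\in T(X)$~\cite{Isbell,Dress}. By Theorems~\ref{Thm:Automatic}
and~\ref{Thm:Poles}, its compatible module structures correspond to its pairs of
poles. For finite $X$ these almost never exist.

\begin{thm}
The tight span of a finite classical metric space $X$ has a compatible module
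structure if and only if $X$ embeds isometrically in $\R$.
\end{thm}
\begin{proof}
If $X\subset\R$ then $T(X)$ is an interval, and $q(s,t)=s\mminus t$ will do.
Conversely, a compatible structure comes from a complete $q$ by
Theorem~\ref{Thm:Automatic}. Put $D:=q(\one,\zero)$ and $c_s:=s\odot\one$ for
$0\le s\le D$. Since $q(c_s,\zero)=D-s$ we have $q(c_s,c_t)=t\mminus s$, so these
points form a segment $\Sigma$. We show that $X\subset\Sigma$.

If not, put $X':=X\setminus\Sigma$ and $t:=\frac12d(X',\Sigma)>0$. The continuous
function $s\mapsto\max_{a\in X'}q(a,c_s)$ is $0$ at $s=0$ and at least $2t$ at
$s=D$. Choose $s$ at which it equals $t$, with the maximum attained at $a_0$. Put
$c:=c_s$ and $p:=a_0\oplus c$, so that $c\preceq p$ and $d(p,c)=t$.

There is $a\in X$ with $d(a,c)=d(a,p)+t$. As $q(c,a)\le q(p,a)<d(a,c)$, we have
$q(a,c)=d(a,c)$. If $a\in X'$ this gives $d(a,c)\le t$, contrary to the
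definition of $t$. So $a=c_u$ with $s-u=d(a,p)+t$, and then
$c_{s-t}=d(a,p)\odot a\preceq p$. Therefore
\[ q(c_{s-t},a_0)\le q(p,a_0)=q(c,a_0)=q(c_{s-t},a_0)\mminus t. \]
This forces $q(c,a_0)=0$, and so $d(a_0,c)=t$, which again contradicts the
definition of~$t$.
\end{proof}

\end{document}
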